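# A short uniform proof that Cambrian lattices are fractionally Calabi–Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinau proved that the derived category of every Cambrian lattice is fractionally Calabi–Yau, with the dimension conjectured by Chapoton. We give a short proof that treats all finite Coxeter types at once. For an almost positive root α, consider the subcategory generated by the projectives at the clusters containing α. Ladkani's reflection functors show that the Serre functor moves these subcategories along the orbits of the Fomin–Zelevinsky rotation. This gives the period, and a single object then gives the shift.

## 1. Introduction

Fix a field $k$. For a finite poset $Q$, let $D(Q)$ be the bounded derived category of finite-dimensional representations of $Q$, and let $\mathbb S$ be its Serre functor.

Let $(W,S)$ be an irreducible finite Coxeter system of rank $n$, with Coxeter number $h$, longest element $w_0$ and $N=nh/2$ reflections. Let $C_c$ be the Cambrian lattice of a Coxeter element $c$.

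**Theorem.** *On $D(C_c)$ there is an isomorphism of functors $\mathbb S^{2h+2}\cong[2N]$. If $w_0=-1$, then $\mathbb S^{h+1}\cong[N]$.*

The condition $w_0=-1$ holds in types $A_1$, $B_n=C_n$, $D_n$ ($n$ even), $E_7$, $E_8$, $F_4$, $G_2$, $H_3$, $H_4$ and $I_2(m)$ ($m$ even). As in [K], the Ingalls–Thomas correspondence [IT] turns the crystallographic case into the same statement for lattices of torsion classes of connected representation-finite hereditary algebras.

**Previous results.** The theorem was conjectured by Chapoton [C]. Rognerud [Ro] proved it for Tamari lattices. The general case is due to Kleinau [K] (his list for the second assertion omits $F_4$), and his is the only proof I know.

In crystallographic type, Kleinau introduces mutable intervals of torsion classes and puts them in bijection with 2-cluster tilting objects. He matches the mutations on the two sides, and then computes $\mathbb S$ on every mutable interval by induction. Dihedral types are treated separately, and $H_3$ and $H_4$ are checked by computer.

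Ladkani [L1, L2] showed that the Cambrian lattices of a fixed simply laced type are derived equivalent, using a construction called a flip-flop. Goguet [G] extended this to all crystallographic types.

**What is new.** The contribution is the proof. Its main step, Proposition 5, computes the Serre functor on one subcategory for each of the $N+n$ almost positive roots. We need no mutable intervals, 2-cluster categories or torsion theory. The argument makes no distinction between types and uses no computer calculation. It also gives a uniform proof of Kleinau's result that Cambrian lattices are Serre formal (Section 5). We neither use nor reprove his bijection with 2-cluster tilting objects.

Nothing from [K] is used. The proof of the theorem quotes only the classical Coxeter combinatorics listed in Section 3. We borrow two homological ideas, Ladkani's functor and Rognerud's passage from objects to functors, and include proofs of both.

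## 2. Two lemmas on posets

A representation of $Q$ is a covariant functor from $Q$ to finite-dimensional vector spaces. For $x\in Q$, the projective $P_x$, the injective $I_x$ and the simple $L_x$ have value $k$ on $\{z\ge x\}$, $\{z\le x\}$ and $\{x\}$ respectively, and value $0$ elsewhere.

The Serre functor is the derived tensor product with the dual of the incidence algebra $kQ$. It satisfies $\mathbb SP_x\cong I_x$ and commutes with all $k$-linear triangle equivalences.

For $A\subseteq Q$, let $\mathcal P(A)$ be the strictly full triangulated subcategory generated by the $P_a$ with $a\in A$. Then $\mathbb S\mathcal P(A)$ is generated by the $I_a$ with $a\in A$. We have
$$\mathcal P(A)=\{M:\ \operatorname{Hom}(M,L_z[j])=0\text{ for all }z\notin A,\ j\in\mathbb Z\}.$$
Indeed, the generators satisfy this condition. Conversely, these Hom spaces count the summands $P_z$ in a minimal complex of projectives representing $M$. In particular,
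$$\mathcal P(A)\cap\mathcal P(B)=\mathcal P(A\cap B).\tag{1}$$

**Lemma 1.** *Let $Q$ have a least element $0$, and let $m\geq1$. Let $\mathcal A$ be a family of subsets of $Q$ such that every singleton is an intersection of members of $\mathcal A$. If $\mathbb S^m\mathcal P(A)=\mathcal P(A)$ for all $A\in\mathcal A$, then $\mathbb S^m\cong[d]$ for some integer $d$.*

*Proof.* By (1), $\mathbb S^m$ preserves $\mathcal P(\{x\})$, whose objects are the direct sums of shifts of $P_x$. Hence $\mathbb S^mP_x\cong P_x[d_x]$ for some $d_x$. The inclusion $\iota_x\colon P_x\to P_0$ is nonzero, so $\operatorname{Hom}(P_x[d_x],P_0[d_0])\neq0$. Thus all the $d_x$ equal $d:=d_0$.

The rest is Rognerud's criterion [Ro, Theorem 1.2]. Put $G=\mathbb S^m[-d]$ and choose isomorphisms $\theta_x\colon GP_x\to P_x$. Since $\operatorname{Hom}(P_x,P_0)=k$, we can rescale them so that $\iota_x\theta_x=\theta_0G(\iota_x)$. For an inclusion $\iota\colon P_z\to P_x$ we get
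$$\iota_x\theta_xG(\iota)=\theta_0G(\iota_z)=\iota_x\iota\,\theta_z .$$
As $\iota_x$ is injective, $\theta_xG(\iota)=\iota\,\theta_z$. The inclusions span all morphisms between the $P_x$, so $G$ is naturally isomorphic to the identity on projectives.

Now $G$ is the derived tensor product with a complex of bimodules. We have just shown that this complex has cohomology only in degree $0$, where it is the bimodule $kQ$. So $G\cong\mathrm{id}$. ∎

Next, let $i\colon Y\to X$ be an order-preserving map of finite posets. Define two posets $Q^-$ and $Q^+$ on the set $X\sqcup Y$. Both keep the orders on $X$ and $Y$. The only other relations are
$$y<x\ \text{ in }Q^-\iff i(y)\le x,\qquad\qquad x<y\ \text{ in }Q^+\iff x\le i(y).$$
This is Ladkani's flip-flop, and the equivalence in the next lemma is his [L1].

**Lemma 2.** *There is a triangle equivalence $F\colon D(Q^-)\to D(Q^+)$ such that:*

*(a) $FP_x\cong P_x$ and $FI_x\cong I_x$ for $x\in X$, and $FL_y\cong L_y[1]$ for $y\in Y$;*

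*(b) $F\,\mathbb S\mathcal P(Y)=\mathcal P(Y)$;*

*(c) $F\mathcal P(A)=\mathcal P(A)$ whenever $i(A\cap Y)\subseteq A$.*

*Proof.* A complex of representations of $Q^-$ is a triple $(U,V,u\colon V\to i^*U)$, where $U$ is a complex over $X$ and $V$ is a complex over $Y$. For $Q^+$ it is a triple $(U,V,w\colon i^*U\to V)$. Put
$$F(U,V,u)=(U,\operatorname{Cone}(u),\text{inclusion}),\qquad F'(U,V,w)=(U,\operatorname{Cone}(w)[-1],\text{projection}).$$
These functors preserve quasi-isomorphisms and induce triangle functors. There are natural quasi-isomorphisms $\mathrm{id}\to F'F$ and $FF'\to\mathrm{id}$. They are the identity on $U$, and over $Y$ they are the usual maps $v\mapsto(uv,-v,0)$ and $(b,v,b')\mapsto wb'-v$ for rotating a cone triangle. So $F$ is an equivalence.

We use a superscript for projectives and injectives of $X$ or $Y$. For $x\in X$,
$$FP_x=F(P^X_x,0,0)=(P^X_x,\,i^*P^X_x,\,\mathrm{id})=P_x .$$
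Applying $\mathbb S$ gives $FI_x\cong I_x$. Also $F(0,V,0)=(0,V,0)[1]$ for every $V$. This proves (a).

For $y\in Y$ we have $I_y=(0,I^Y_y,0)$ on $Q^-$ and $P_y=(0,P^Y_y,0)$ on $Q^+$. The $I_y^Y$ generate $D(Y)$, and so do the $P_y^Y$. Hence both $\mathbb S\mathcal P(Y)\subseteq D(Q^-)$ and $\mathcal P(Y)\subseteq D(Q^+)$ are generated by all the objects $(0,V,0)$. This proves (b).

Finally, on $Q^-$ there is an exact sequence $0\to P_{i(y)}\to P_y\to(0,P^Y_y,0)\to0$. Applying $F$ gives a triangle
$$P_{i(y)}\to FP_y\to P_y[1]\to$$
in $D(Q^+)$. So if $i(A\cap Y)\subseteq A$, the families $(FP_a)_{a\in A}$ and $(P_a)_{a\in A}$ generate the same subcategory. ∎

## 3. Standard facts on Cambrian lattices

Order $W$ by the right weak order, that is, by inclusion of the sets $\operatorname{inv}(w)$ of reflections $t$ with $\ell(tw)<\ell(w)$. This is a lattice with least element $e$.

For $s\in S$, left multiplication by $s$ is an order isomorphism $\{w\ge s\}\to\{w\not\ge s\}$. Let $W_{\langle s\rangle}$ be the subgroup generated by $S\setminus\{s\}$. The parabolic projection $p\colon W\to W_{\langle s\rangle}$ is defined by $\operatorname{inv}(p(w))=\operatorname{inv}(w)\cap W_{\langle s\rangle}$. It is a lattice homomorphism [RS1, §2].

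A generator $s$ is *initial* (or *final*) in $c$ if some reduced word for $c$ begins (or ends) with $s$. Since the Coxeter diagram is a tree, any two Coxeter elements are related by moves $c\mapsto scs$ with $s$ initial.

The *$c$-sorting word* of $w$ is the leftmost reduced word for $w$ that is a subword of $c\,c\,c\cdots$. The element $w$ is *$c$-sortable* if the sets of letters taken from the successive copies of $c$ decrease weakly. The $c$-sortable elements form a sublattice of $W$ containing $e$ and $w_0$ [R3, Theorem 1.2]. This is the Cambrian lattice $C_c$.

**(A) Rotation of sortable elements** ([RS1, Lemmas 3.2, 3.3 and §7]; also [RS2, Theorem 7.4]). Let $s$ be initial in $c$, and put $c'=scs$. Then $C_c=X\sqcup Y$, where
$$X=\{x\in C_c:x\ge s\},\qquad Y=C_c\cap W_{\langle s\rangle}=C_{c'}\cap W_{\langle s\rangle}.$$
There is a bijection $Z_s\colon C_c\to C_{c'}$ given by $Z_s(x)=sx$ on $X$ and $Z_s(y)=s\vee y$ on $Y$.

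Let $\Phi_{\ge-1}$ be the set of almost positive roots: the positive roots and the negative simple roots $-\alpha_s$. Let $\sigma_s$ be the involution of $\Phi_{\ge-1}$ that fixes $-\alpha_t$ for $t\neq s$ and acts as $s$ on all other elements.

Reading [R2] attaches to $x\in C_c$ a *cluster* $\operatorname{cl}_c(x)\subseteq\Phi_{\ge-1}$, with one root for each $s\in S$. If $a_j$ is the last occurrence of $s$ in the sorting word $a_1a_2\cdots$ of $x$, this root is $a_1\cdots a_{j-1}\alpha_s$. If $s$ does not occur, it is $-\alpha_s$. In particular, $-\alpha_s\in\operatorname{cl}_c(x)$ if and only if $x\in W_{\langle s\rangle}$.

**(B) Clusters** ([R2]; [RS1, Theorem 1.1, Lemma 7.5 and §8]). The sets $\operatorname{cl}_c(x)$ are distinct and have $n$ elements each. If $x'$ covers $x$ in $C_c$, their clusters share $n-1$ roots. For $s$ initial in $c$, we have $\operatorname{cl}_{scs}(Z_sx)=\sigma_s\operatorname{cl}_c(x)$.

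For $c=s_1\cdots s_n$, put $R_c=\sigma_{s_1}\cdots\sigma_{s_n}$. This depends only on $c$, because $\sigma_s$ and $\sigma_t$ commute when $s$ and $t$ do. Call $c$ *bipartite* if $c=c_+c_-$, where each factor is a product of pairwise commuting generators.

**(C) Orbits** ([FZ, Proposition 2.5 and Theorem 2.6], stated for all finite types in [FR, Lemmas 2.1 and 6.1]). Let $c$ be bipartite. Each orbit of $R_c$ on $\Phi_{\ge-1}$ either has $h+2$ elements, exactly two of them negative, or has $(h+2)/2$ elements, exactly one of them negative. If $w_0=-1$, only the second kind occurs.

**(D) The longest element** ([St]; [Bo, Ch. V, §6, Exercise 2]). For bipartite $c$, the two alternating products $c_+c_-c_+\cdots$ and $c_-c_+c_-\cdots$ with $h$ factors are reduced words for $w_0$. Hence the word $c^h$ is a concatenation of two reduced words for $w_0$.

## 4. Proof of the theorem

### Reflection functors

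In the next two lemmas $s$ is initial in $c$. We use the notation of (A), and define $i\colon Y\to X$ by $i(y)=s\vee y$.

**Lemma 3.** *We have $C_c=Q^-$, and $Z_s\colon Q^+\to C_{c'}$ is an order isomorphism. Moreover, $i(y)$ covers $y$ in $C_c$.*

*Proof.* No element of $Y$ lies above $s$. For $x\ge s$ we have $y\le x\iff s\vee y\le x$. So $C_c=Q^-$.

Since $p(i(y))=p(s)\vee p(y)=y$, the map $Z_s$ is an order embedding on $Y$. It is also one on $X$. The elements of $Z_s(Y)$ lie above $s$ and those of $Z_s(X)$ do not, so $i(y)\le sx$ never holds.

It remains to show that $sx\le i(y)\iff x\le i(y)$. Choose $w\in W$ with $w\ge y$ that is covered by $i(y)$ in the weak order. Then $w\not\ge s$, so $\operatorname{inv}(w)=\operatorname{inv}(i(y))\setminus\{s\}$ and $w=s\,i(y)$. As $s\notin\operatorname{inv}(sx)$, we get
$$sx\le i(y)\iff sx\le s\,i(y)\iff x\le i(y).$$

Finally, let $y\le z\le i(y)$ in $C_c$. If $z\in X$, then $z=i(y)$. If $z\in Y$, applying $p$ gives $z=y$. ∎

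Lemma 2 now gives an equivalence $F_s\colon D(C_c)\to D(C_{c'})$ with
$$F_sP_x\cong P_{sx},\qquad F_sI_x\cong I_{sx}\qquad(x\in X),\tag{2}$$
$$F_sL_y\cong L_{s\vee y}[1]\qquad(y\in Y).\tag{3}$$

For $\alpha\in\Phi_{\ge-1}$, define the *star* of $\alpha$ and its subcategory by
$$A^c_\alpha=\{x\in C_c:\alpha\in\operatorname{cl}_c(x)\},\qquad\mathcal P^c_\alpha=\mathcal P(A^c_\alpha).$$

**Lemma 4.**

*(a) $F_s\mathcal P^c_\alpha=\mathcal P^{c'}_{\sigma_s\alpha}$ for $\alpha\ne-\alpha_s$.*

*(b) $F_s\mathcal P^c_{-\alpha_s}=\mathbb S^{-1}\mathcal P^{c'}_{\alpha_s}$.*

*(c) $\mathcal P^{c'}_{-\alpha_s}=\mathbb S\,\mathcal P^{c'}_{\alpha_s}$.*

*Proof.* By (B), $Z_s$ maps $A^c_\alpha$ onto $A^{c'}_{\sigma_s\alpha}$. Also $A^c_{-\alpha_s}=A^{c'}_{-\alpha_s}=Y$, and hence $A^{c'}_{\alpha_s}=i(Y)$. So (b) is Lemma 2(b).

For (a), let $y\in Y$. Since $i(y)$ covers $y$, exactly one root of $\operatorname{cl}_c(y)$ is missing from $\operatorname{cl}_c(i(y))$. That root is $-\alpha_s$. So for $\alpha\ne-\alpha_s$ we have $i(A^c_\alpha\cap Y)\subseteq A^c_\alpha$, and Lemma 2(c) applies.

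For (c), let $z\in C_{c'}$. The element $s\vee z$ of $C_{c'}$ lies above $s$, so by (A) it equals $i(y_0)$ for some $y_0\in Y$. Applying $p$ gives $y_0=p(z)$. Thus $p$ restricts to an order-preserving map $C_{c'}\to Y$ with $p(z)\le z\le i(p(z))$. Consequently, for all $y\in Y$,
$$y\le z\iff y\le p(z),\qquad\qquad z\le i(y)\iff p(z)\le y.$$
In other words, $P_y=p^*P^Y_y$ and $I_{i(y)}=p^*I^Y_y$ on $C_{c'}$. The functor $p^*$ is exact, so both $\mathcal P(Y)$ and $\mathbb S\mathcal P(i(Y))$ equal the subcategory generated by $p^*D(Y)$. ∎

### The Serre functor rotates the stars

Put $\varepsilon(\beta)=2$ for a positive root $\beta$, and $\varepsilon(\beta)=1$ for a negative simple root.

**Proposition 5.** *For every Coxeter element $c$, if $\beta=R_c\alpha$, then*
$$\mathcal P^c_\beta=\mathbb S^{\varepsilon(\beta)}\,\mathcal P^c_\alpha.\tag{4}$$

*Proof.* Call the pair $(c,\beta)$ *good* if (4) holds. Let $s$ be initial in $c$ and put $c'=scs$. We claim that
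$$(c,\beta)\text{ is good}\iff(c',\sigma_s\beta)\text{ is good}.\tag{5}$$

We have $R_{c'}=\sigma_sR_c\sigma_s$, so $\sigma_s\beta=R_{c'}(\sigma_s\alpha)$. Also $R_c(-\alpha_s)=\alpha_s$, so $\alpha=-\alpha_s$ if and only if $\beta=\alpha_s$. Apply $F_s$ to (4). By Lemma 4(a) and (b), we obtain the equivalent statement $\mathcal P^{c'}_{\sigma_s\beta}=\mathbb S^r\mathcal P^{c'}_{\sigma_s\alpha}$, where
$$r=\begin{cases}\varepsilon(\beta)&\text{if }\beta\ne\pm\alpha_s,\\ 2-1&\text{if }\beta=\alpha_s,\\ 1+1&\text{if }\beta=-\alpha_s.\end{cases}$$
In each case $r=\varepsilon(\sigma_s\beta)$. This proves (5).

By (5) we may assume that $c=s_1\cdots s_n$ is bipartite. The moves at $s_1,\dots,s_n$, in this order, take $(c,\beta)$ to $(c,R_c^{-1}\beta)$. By (C) we may therefore assume that $\beta=-\alpha_{s_j}$ for some $j$.

The inverse moves at $s_n,\dots,s_{j+1}$ fix this root and make $s_j$ final. So we are reduced to the case where $\beta=-\alpha_s$ and $s$ is final in the Coxeter element. Then $\alpha=\alpha_s$, and (4) is Lemma 4(c). ∎

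### The period

The equivalences $F_s$ connect all Coxeter elements, so it suffices to prove the theorem for bipartite $c$.

By (C), the sum of $\varepsilon$ over an orbit of $R_c$ is either
$$2(h+2)-2=2h+2\qquad\text{or}\qquad(h+2)-1=h+1.$$
Going round the orbit with Proposition 5, we see that $\mathbb S^{2h+2}$ preserves every $\mathcal P^c_\alpha$. If $w_0=-1$, so does $\mathbb S^{h+1}$.

The clusters are distinct sets of the same size, so $\{x\}=\bigcap_{\alpha\in\operatorname{cl}_c(x)}A^c_\alpha$ for every $x\in C_c$. Lemma 1 gives $\mathbb S^{2h+2}\cong[d]$ for some $d$. If $w_0=-1$, it also gives $\mathbb S^{h+1}\cong[d']$, and then $2d'=d$. It remains to show that $d=2N$.

### The shift

Write $c=c_+c_-=s_1\cdots s_n$. Let $\Gamma=F_{s_n}\cdots F_{s_1}$, an autoequivalence of $D(C_c)$. Put $E=P_{w_0}=L_{w_0}$. Then
$$\mathbb SE\cong I_{w_0}=P_e,\qquad\mathbb S^2E\cong I_e=L_e.$$

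We have $s_1\vee\dots\vee s_{j-1}\in W_{\langle s_j\rangle}$ for each $j$, and $s_1\vee\dots\vee s_n=w_0$. So $n$ applications of (3) give $\Gamma L_e\cong L_{w_0}[n]$. That is,
$$\Gamma\,\mathbb S^2E\cong E[n].$$

By (D), the $2N$ reflection functors in $\Gamma^h$ follow two successive reduced words for $w_0$. By (2), the first $N$ of them remove the letters of $w_0$ one at a time, and take $P_{w_0}$ to $P_e=I_{w_0}$. In the same way the last $N$ take $I_{w_0}$ to $I_e$. That is,
$$\Gamma^hE\cong\mathbb S^2E.$$

Since $\Gamma$ commutes with $\mathbb S$,
$$\mathbb S^{2h+2}E\cong\mathbb S^{2h}\Gamma^hE\cong(\Gamma\mathbb S^2)^hE\cong E[nh]=E[2N].$$
Hence $d=2N$, and the theorem is proved. ∎

**Example.** In type $A_2$ with $c=st$, the lattice is the pentagon with chains $e<s<st<w_0$ and $e<t<w_0$. The stars are its five edges. Proposition 5 moves their subcategories as follows:
$$\{e,t\}\xrightarrow{\ \mathbb S^2\ }\{s,st\}\xrightarrow{\ \mathbb S^2\ }\{t,w_0\}\xrightarrow{\ \mathbb S\ }\{e,s\}\xrightarrow{\ \mathbb S^2\ }\{st,w_0\}\xrightarrow{\ \mathbb S\ }\{e,t\}.$$
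The exponents add up to $8=2h+2$.

**Remark.** Counting positive roots twice and negative simple roots once is the pattern of the Fomin–Reading rotation on 2-coloured almost positive roots [FR]. The link between the Serre functor and 2-clusters was discovered by Kleinau [K]. Proposition 5 can be seen as a version of that link for single roots.

## 5. Complements

Kleinau also shows that Cambrian lattices are *Serre formal*, in the sense of the following corollary. To deduce this we need one more standard fact: each star $A^c_\alpha$ is an interval of $C_c$. Indeed, by [RS1, Theorem 1.1] it indexes the maximal cones containing a given ray of the Cambrian fan, and such a set is an interval by [R1, Theorem 1.1].

**Corollary 6.** *For all $x\in C_c$ and $j\in\mathbb Z$, the object $\mathbb S^jP_x\cong\mathbb S^{j-1}I_x$ is a shift of a representation.*

*Proof.* Let $A=[a,b]$ be an interval in a finite lattice. For a representation $V$ of $A$, define $\widetilde V(z)=V(z\wedge b)$ if $z\ge a$, and $\widetilde V(z)=0$ otherwise. The functor $V\mapsto\widetilde V$ is exact, sends $P^A_z$ to $P_z$, and is fully faithful on projectives.

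Hence $\mathcal P(A)$ consists, up to isomorphism, of the complexes $\widetilde V$ with $V\in D(A)$. By exactness it contains the cohomology representations of each of its objects. By duality, the same holds for $\mathbb S\mathcal P(A)$, which is generated by the injectives indexed by $A$.

Let $M=\mathbb S^jP_x$. By (1), the direct sums of shifts of $M$ form the subcategory
$$\bigcap_{\alpha\in\operatorname{cl}_c(x)}\mathbb S^j\mathcal P^c_\alpha.$$
By Proposition 5, each term of this intersection has the form $\mathcal P^c_\beta$ or $\mathbb S\mathcal P^c_\beta$. So the intersection is closed under taking cohomology. A nonzero cohomology representation of $M$ is therefore a direct sum of shifts of $M$, which forces $M$ to be concentrated in one degree. ∎

For reducible $W$, the Cambrian lattice is the product of those of the components. Its incidence algebra, its indecomposable projectives and its Serre functor are the corresponding tensor products. So every Cambrian lattice is Serre formal and fractionally Calabi–Yau.
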